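\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Thm}{Theorem}[section]
\renewcommand{\theThm}{\thesection\Alph{Thm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Local uniqueness for the Gel'fand equation]{A short proof of local uniqueness
of $m$-bubbling sequences for the Gel'fand equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci, Jevnikar, Lee and Yang proved that the planar Gel'fand problem
\[
\Delta w+\e^2he^{w}=0\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega,
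\]
has, for small $\e$, at most one solution which concentrates at a given non-degenerate
critical point of the $m$-vortex Hamiltonian. We give a short proof of their theorem that
uses no sharp expansion of bubbling solutions. It rests on one inequality, which bounds the
local masses and first moments of the difference of two densities $\e^2he^w$ by its
absolute second moment.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded smooth domain and let $\e_n\to0^+$. The subject of
this note is the Gel'fand problem
\begin{equation}\label{eq}
\begin{cases}
-\Delta w_n=\e_n^2he^{w_n}&\text{in }\Omega,\\
w_n=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with the weight
\[
h(x)=\hat h(x)\exp\Big(-4\pi\sum_{i=1}^{\ell}\alpha_iG(x,p_i)\Big),
\qquad 0<\hat h\in C^\infty(\overline\Omega).
\]
The points $p_i\in\Omega$ are distinct, $\alpha_i>-1$, and
\[
G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y)
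\]
is the Dirichlet Green function of $-\Delta$. Thus $h\in L^p(\Omega)$ for some $p>1$, and
$h$ is smooth and positive away from the $p_i$. Solutions are continuous on
$\overline\Omega$ and smooth away from the $p_i$. We write
\[
\mu_n=\e_n^2he^{w_n}
\]
for the \emph{density} of $w_n$, and we identify it with the measure $\mu_n\dd x$.

\medskip
\noindent{\bf Definition 1.1.} \emph{Let $Q=\{q_1,\dots,q_m\}$ consist of $m$ distinct
points of $\Omega\setminus\{p_1,\dots,p_\ell\}$. Solutions $w_n$ of \eqref{eq} form an
$m$-bubbling sequence with blow up set $Q$ if, as measures in $\Omega$,}
\begin{equation}\label{weak}
\mu_n\rightharpoonup\mu_\infty:=8\pi\sum_{j=1}^m\delta_{q_j}.
\end{equation}

\noindent{\bf Remark 1.1.} \emph{Such a sequence satisfies $\int_\Omega\mu_n\to8\pi m$, so
\eqref{weak} may be tested with any bounded Borel function that is continuous at the
$q_j$. This is immediate if \eqref{weak} is read in duality with $C(\overline\Omega)$. For
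compactly supported test functions it is a classical fact, also used in
\cite[Remark 1.1]{BJLY}; the Appendix recalls why it holds.}
\medskip

The position of the blow up points is governed by the $m$-vortex Hamiltonian
\[
f_m(y_1,\dots,y_m)=\sum_{j=1}^m\big[\log h(y_j)+4\pi R(y_j,y_j)\big]
+4\pi\sum_{k\ne j}G(y_k,y_j),
\]
where the last sum runs over ordered pairs: the vector $\bq=(q_1,\dots,q_m)$ has to be a
critical point of $f_m$, see \cite{NS,MW}. In terms of the functions
\[
G_j^*(x)=8\pi R(x,q_j)+8\pi\sum_{k\ne j}G(x,q_k),
\]
this condition reads
\begin{equation}\label{crit}
\nabla(\log h+G_j^*)(q_j)=0,\qquad j=1,\dots,m.
\end{equation}
When the critical point is non-degenerate, so are the solutions.

\begin{Thm}[\cite{GG,GOS,OSS}]\label{thmA}
Let $w_n$ be an $m$-bubbling sequence with blow up set $Q$, where $\bq$ is a critical point
of $f_m$ and $\det D^2f_m(\bq)\neq0$. For large $n$, the operator $\Delta+\mu_n$ with
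Dirichlet boundary condition has trivial kernel.
\end{Thm}

Uniqueness under the same hypothesis was established by Bartolucci, Jevnikar, Lee and Yang.
It is their theorem that we prove again here.

\begin{theorem}[\cite{BJLY}]\label{main}
Let $w_n^{(1)}$ and $w_n^{(2)}$ be $m$-bubbling sequences of \eqref{eq} which share the
parameters $\e_n$ and the blow up set $Q$. Suppose that $\bq$ is a critical point of $f_m$
and $\det D^2f_m(\bq)\ne0$. Then $w_n^{(1)}=w_n^{(2)}$ for all large $n$.
\end{theorem}

At a degenerate critical point the conclusion can fail \cite{BGP}. The proof in \cite{BJLY}
follows a scheme of Lin and Yan \cite{LY}, which was adapted to the mean field equation in
\cite{BJLY2}. It starts from the sharp expansions of Chen and Lin \cite{CLin}, which in turn
rely on the pointwise estimate of Li \cite{Li}. These expansions show that
$w_n^{(1)}-w_n^{(2)}\to0$ uniformly. The normalized difference
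\begin{equation}\label{xi}
\xi_n=\frac{w_n^{(1)}-w_n^{(2)}}{\|w_n^{(1)}-w_n^{(2)}\|_{L^\infty(\Omega)}}
\end{equation}
then converges, after rescaling at $q_j$, to a bounded solution of
\begin{equation}\label{lin}
\Delta\xi+V\xi=0\quad\text{in }\R^2,\qquad V(z)=\frac8{(1+|z|^2)^2},
\end{equation}
that is, to a linear combination of
\[
Y_0(z)=\frac{1-|z|^2}{1+|z|^2},\qquad Y_1(z)=\frac{z_1}{1+|z|^2},\qquad
Y_2(z)=\frac{z_2}{1+|z|^2}.
\]
The coefficients are shown to vanish by an ODE analysis in the neck regions and by expanding
both sides of local Pohozaev identities. A second blow up argument ends the proof. For the
mean field equation, where the total mass is prescribed instead of $\e_n$, the method was
developed further by Bartolucci, Yang and Zhang \cite{BYZ} and recently shortened by Wu and
Zou \cite{WZ}. These works use expansions still finer than those of \cite{CLin}. We do not
treat that more delicate problem.

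We keep \eqref{xi} and \eqref{lin}, and replace the other ingredients by Green's formula and
a single inequality. For a signed measure $\nu$ on $\Omega$ put
\[
M(\nu)=\int_\Omega\dist(x,Q)^2\dd|\nu|(x).
\]
Lemma \ref{key} states that
\begin{equation}\label{moment}
|\nu(B_r(q_j))|+\Big|\int_{B_r(q_j)}(x-q_j)\dd\nu\Big|\le C\,M(\nu)
\end{equation}
when $\nu$ is the difference of two bubbling densities, and also when
$\nu=\mu_n-\mu_\infty$. The only asymptotic information that enters its proof is the weak
convergence \eqref{weak}. We apply it twice. For $\nu=\mu_n-\mu_\infty$ it determines the
centre and the scale of each bubble, and so takes the place of \cite{Li,CLin}. For
$\nu=\mu_n^{(1)}-\mu_n^{(2)}$ it eliminates $Y_0$, $Y_1$ and $Y_2$. No boundary integral has
to be expanded, and the necks need no separate study. Theorem \ref{thmA} is not used; it
follows from the same argument (Remark 3.1).

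The inequality comes from writing the Pohozaev identities for translations and dilations in
weak form, with a symmetrized Green kernel. This symmetrization is well known from the Euler
equations \cite{Sch} and from chemotaxis \cite{SS}. Ohtsuka and Suzuki \cite{OS} used it for
Liouville type equations to identify the limiting masses and the blow up points. What we add
is to subtract two such identities \emph{before} passing to the limit, and to choose the
vector field, depending on $n$, so that the resulting test function has prescribed values
and gradients on $Q$.

Section \ref{s2} states the three classical facts that we quote and derives a rough
description of a bubbling sequence. Section \ref{s3} contains the proofs of Theorem
\ref{main} and of \eqref{moment}. The Appendix concerns Remark 1.1 only.

\section{Preliminaries}\label{s2}
We call $\int_\Omega G(\cdot,y)g(y)\dd y$ the \emph{potential} of $g$; thus $w_n$ is the
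potential of $\mu_n$.

\begin{Thm}\label{classical}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite[Theorem 1]{BM})} The potential $u$ of a non-zero
$g\in L^1(\Omega)$ satisfies $\int_\Omega\exp(2\pi|u|/\|g\|_{L^1})\le C(\Omega)$.
\item[(b)] \textup{(\cite{CLi})} If $-\Delta v=e^v$ in $\R^2$, $\int_{\R^2}e^v<\infty$ and
$\max v=v(0)=\log8$, then $e^v=V$.
\item[(c)] \textup{(\cite[Proposition 1]{BP})} The bounded solutions of \eqref{lin} are the
linear combinations of $Y_0,Y_1,Y_2$.
\end{itemize}
\end{Thm}

We shall also need the integrals
\begin{equation}\label{ints}
\int_{\R^2}V=8\pi,\qquad\int_{\R^2}V\log|z|=0,\qquad
-\frac1{2\pi}\int_{\R^2}VY_0\log|z|=2.
\end{equation}
The second vanishes because $V\dd z$ is invariant under $z\mapsto z/|z|^2$. Since
$-VY_0=\Delta Y_0$, the third equals
$\int_0^\infty(sY_0')'\log s\dd s=Y_0(0)-Y_0(\infty)$.

Fix $r>0$ such that the closures of the discs $B_{3r}(q_j)$ are disjoint and lie in
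$\Omega\setminus\{p_1,\dots,p_\ell\}$, and set
\[
Q_\theta=\bigcup_{j=1}^mB_\theta(q_j),\qquad \Omega_j=B_r(q_j)\quad(1\le j\le m),\qquad
\Omega_0=\Omega\setminus Q_r.
\]
All bubbling sequences below have parameters $\e_n$ and blow up set $Q$. Estimates are meant
for large $n$, with constants independent of $n$. The next two lemmas use standard
arguments; compare \cite{BM} for the first, and \cite{CLi,BCLT,OSa} for the second.

\begin{lemma}\label{outer}
$(i)$ For each $\theta>0$, an $m$-bubbling sequence satisfies $\mu_n\le C_\theta\,\e_n^2h$
in $\Omega\setminus Q_\theta$.

$(ii)$ Let $|g_n|$ be bounded by the sum of the densities of two $m$-bubbling sequences, and
suppose that $\int_{\Omega_k}g_n\to\beta_k$ for $1\le k\le m$. Then the potential $u_n$ of
$g_n$ converges to $\sum_k\beta_kG(\cdot,q_k)$ uniformly in $\Omega_0$. For $1\le j\le m$ we
have, uniformly in $\Omega_j$,
\[
u_n(x)=-\frac1{2\pi}\int_{\Omega_j}\log|x-y|\,g_n(y)\dd y
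+\beta_jR(x,q_j)+\sum_{k\ne j}\beta_kG(x,q_k)+o(1).
\]
\end{lemma}

\begin{proof}
$(i)$ Given $s>0$, write $w_n=w_n'+w_n''$, where $w_n'$ and $w_n''$ are the potentials of
the restrictions of $\mu_n$ to $Q_s$ and to $\Omega\setminus Q_s$. Then $w_n'$ is uniformly
bounded outside $Q_{2s}$. Take first $s=\theta/4$. As $\mu_n(\Omega\setminus Q_s)\to0$,
Theorem \ref{classical}(a) bounds $e^{w_n''}$ in $L^t(\Omega)$ for every $t<\infty$. Since
$h\in L^p$, H\"older's inequality bounds $\mu_n$ in
$L^{(1+p)/2}(\Omega\setminus Q_{\theta/2})$. Now take $s=\theta/2$. The bound just obtained
shows that $w_n''$ is uniformly bounded in $\Omega$, so $w_n\le C_\theta$ outside
$Q_\theta$.

$(ii)$ Let $\theta<r/2$. If $x\in\Omega_j$ with $j\ge1$, remove from $u_n(x)$ the
logarithmic integral displayed above. The kernel that remains is $R(x,y)$ for $y\in\Omega_j$
and $G(x,y)$ otherwise. If $x\in\Omega_0$, keep the kernel $G(x,y)$. In both cases, for
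$y\in B_\theta(q_k)$ the kernel differs from its value at $y=q_k$ by at most $C\theta$,
uniformly in $x$. By $(i)$ and $h\in L^p$, the set $\Omega\setminus Q_\theta$ contributes at
most $C_\theta\e_n^2$. Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

For $1\le j\le m$ let $x_{n,j}$ be a maximum point of $\mu_n$ in $\overline\Omega_j$. Define
$s_{n,j}>0$, the local mass $\rho_{n,j}$ and the rescaled density $V_{n,j}$ by
\[
\mu_n(x_{n,j})=\frac8{s_{n,j}^2},\qquad\rho_{n,j}=\int_{\Omega_j}\mu_n,\qquad
V_{n,j}(z)=s_{n,j}^2\,(\mu_n\one_{\Omega_j})(x_{n,j}+s_{n,j}z).
\]
By \eqref{weak} and Lemma \ref{outer}$(i)$ we have $\rho_{n,j}\to8\pi$, $s_{n,j}\to0$ and
$x_{n,j}\to q_j$. We also introduce a scale that does not depend on the solution,
\[
\sigma_{n,j}=\e_n\Big(\tfrac18\,h(q_j)e^{G_j^*(q_j)}\Big)^{1/2}.
\]

\begin{lemma}\label{inner}
$(i)$ $V_{n,j}\to V$ locally uniformly, and $V_{n,j}(z)\le C(1+|z|)^{-7/2}$ in $\R^2$.

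$(ii)$ $\big(\frac{\rho_{n,j}}{2\pi}-2\big)\log s_{n,j}=2\log\sigma_{n,j}+o(1)$. In
particular $s_{n,j}=\e_n^{1+o(1)}$.
\end{lemma}

\begin{proof}
$(i)$ On discs that exhaust $\R^2$, the function $v_n=\log V_{n,j}$ satisfies
\[
-\Delta v_n=e^{v_n}+O(s_{n,j}^2),\qquad v_n\le v_n(0)=\log8,\qquad\int e^{v_n}\le C.
\]
By Harnack's inequality and elliptic estimates $(v_n)$ is precompact in
$C^1_{\rm loc}(\R^2)$, and by Theorem \ref{classical}(b) its only limit point is $\log V$.

For $x=x_{n,j}+s_{n,j}z\in\Omega_j$, Lemma \ref{outer}$(ii)$ gives
\begin{equation}\label{green}
w_n(x)=-\frac{\rho_{n,j}}{2\pi}\log s_{n,j}
-\frac1{2\pi}\int_{\R^2}\log|z-y|\,V_{n,j}(y)\dd y+G_j^*(x)+o(1).
\end{equation}
Subtracting the same formula at $z=0$, we get
\[
v_n(z)=\frac1{2\pi}\int_{\R^2}\log\frac{|y|}{|z-y|}\,V_{n,j}(y)\dd y+O(1).
\]
Since $\int V_{n,j}\to8\pi=\int V$, there is $L\ge1$ such that, for large $n$, the mass of
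$V_{n,j}$ is at least $15\pi/2$ in $B_L(0)$ and at most $\pi/2$ outside. Let $|z|\ge2L$. For
$|y|<L$ the logarithm is at most $\log(2L/|z|)\le0$. For all $y$ it is at most
$\log(1+|z|)+\log^+\frac1{|z-y|}$. As $V_{n,j}\le8$, we conclude that
\[
v_n(z)\le-\tfrac{15}4\log|z|+\tfrac14\log(1+|z|)+C,
\]
which is the stated decay.

$(ii)$ Put $z=0$ in \eqref{green}. By $(i)$, dominated convergence and \eqref{ints}, the
integral tends to $0$. The left-hand side equals
$\log\big(8/h(x_{n,j})\big)-2\log s_{n,j}-2\log\e_n$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}
From now on $\bq$ is a critical point of $f_m$ with $\det D^2f_m(\bq)\neq0$. This
hypothesis is used only through the following lemma.

\begin{lemma}\label{key}
Let $\mu_n$ be the densities of an $m$-bubbling sequence. Let $\mu_n'$ be the densities of
another one, or let $\mu_n'=\mu_\infty$ for all $n$. Then $\nu_n=\mu_n-\mu_n'$ satisfies,
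for large $n$ and $1\le j\le m$,
\[
|\nu_n(\Omega_j)|+\Big|\int_{\Omega_j}(x-q_j)\dd\nu_n\Big|\le C\,M(\nu_n).
\]
\end{lemma}

We prove it at the end of this section, independently of Lemmas \ref{outer} and
\ref{inner}. Its first consequence is that all $m$-bubbling sequences have the same profile
in the same coordinates.

\begin{lemma}\label{profile}
For an $m$-bubbling sequence we have $M(\mu_n)=O(\e_n^{4/3})$. Moreover, the functions
$\sigma_{n,j}^2(\mu_n\one_{\Omega_j})(q_j+\sigma_{n,j}z)$ converge locally uniformly to $V$
and are bounded by $C(1+|z|)^{-7/2}$.
\end{lemma}

\begin{proof}
Let $\tau_n=\max_j|x_{n,j}-q_j|$ and $s_n=\max_js_{n,j}=\e_n^{1+o(1)}$. The function
$V_{n,j}$ vanishes for $|z|>2r/s_{n,j}$, so Lemma \ref{inner}$(i)$ gives
$\int|z|^2V_{n,j}\le Cs_{n,j}^{-1/2}$. It also gives $\int zV_{n,j}\to\int zV=0$. Using
Lemma \ref{outer}$(i)$ in $\Omega_0$, we obtain
\begin{gather}
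M(\mu_n-\mu_\infty)=M(\mu_n)\le C(\tau_n^2+s_n^{3/2}+\e_n^2)
\le C(\tau_n^2+\e_n^{4/3}),\label{second}\\
\int_{\Omega_j}(x-q_j)\dd(\mu_n-\mu_\infty)=\rho_{n,j}(x_{n,j}-q_j)+o(s_n).\notag
\end{gather}
Lemma \ref{key} with $\mu_n'=\mu_\infty$ yields
$\tau_n\le C\tau_n^2+C\e_n^{4/3}+o(s_n)$. Since $\tau_n\to0$,
\begin{equation}\label{centre}
\tau_n\le C\e_n^{4/3}+o(s_n).
\end{equation}
Hence $M(\mu_n)=O(\e_n^{4/3})$ by \eqref{second}, and Lemma \ref{key} shows that
$\rho_{n,j}=8\pi+O(\e_n^{4/3})$. Thus $(\rho_{n,j}-8\pi)\log s_{n,j}\to0$, and Lemma
\ref{inner}$(ii)$ becomes $s_{n,j}/\sigma_{n,j}\to1$ for every $j$. Now \eqref{centre} gives
$|x_{n,j}-q_j|=o(\sigma_{n,j})$. We may therefore replace $(x_{n,j},s_{n,j})$ by
$(q_j,\sigma_{n,j})$ in Lemma \ref{inner}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $w_n^{(1)}\ne w_n^{(2)}$ along a subsequence, and define $\xi_n$ by \eqref{xi}.
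It is the potential of
\[
g_n=\frac{\mu_n^{(1)}-\mu_n^{(2)}}{\|w_n^{(1)}-w_n^{(2)}\|_{L^\infty(\Omega)}}=c_n\xi_n.
\]
Because the two solutions have the same $\e_n$, the mean value theorem lets us take $c_n(x)$
between $\mu_n^{(1)}(x)$ and $\mu_n^{(2)}(x)$. In particular
$|g_n|\le\mu_n^{(1)}+\mu_n^{(2)}$, and $M(g_n)=O(\e_n^{4/3})$ by Lemma \ref{profile}. Set
\[
\xi_{n,j}(z)=\xi_n(q_j+\sigma_{n,j}z),\qquad
g_{n,j}(z)=\sigma_{n,j}^2(g_n\one_{\Omega_j})(q_j+\sigma_{n,j}z).
\]
The inequality of Lemma \ref{key} is homogeneous, so it applies to $g_n$ and gives
\begin{equation}\label{vanish}
\int_{\R^2}g_{n,j}=O(\e_n^{4/3}),\qquad\int_{\R^2}z\,g_{n,j}=O(\e_n^{1/3}).
\end{equation}
For $|z|<r/\sigma_{n,j}$ we have $-\Delta\xi_{n,j}=g_{n,j}$ and $|\xi_{n,j}|\le1$. By Lemma
\ref{profile}, elliptic estimates and Theorem \ref{classical}(c), a further subsequence
satisfies
\begin{equation}\label{limit}
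\xi_{n,j}\to\zeta_j=\sum_{i=0}^2b_{j,i}Y_i,\qquad g_{n,j}\to V\zeta_j,\qquad
|g_{n,j}(z)|\le C(1+|z|)^{-7/2},
\end{equation}
where both limits are locally uniform.

By the first relation in \eqref{vanish}, Lemma \ref{outer}$(ii)$ applies with all
$\beta_k=0$. It shows that $\xi_n\to0$ uniformly in $\Omega_0$ and that, uniformly for
$|z|<r/\sigma_{n,j}$,
\begin{equation}\label{rep}
\xi_{n,j}(z)=-\frac1{2\pi}\int_{\R^2}\log\frac{|z-y|}{1+|z|}\,g_{n,j}(y)\dd y+o(1).
\end{equation}
Here we have absorbed in $o(1)$ a multiple of
\[
\log\big(\sigma_{n,j}(1+|z|)\big)\int_{\R^2}g_{n,j}=O\big(\e_n^{4/3}|\log\e_n|\big).
\]

We now pass to the limit by dominated convergence. The second relation in \eqref{vanish}
gives, by parity,
\[
0=\int_{\R^2}z_iV\zeta_j=b_{j,i}\int_{\R^2}\frac{z_i^2\,V}{1+|z|^2},\qquad i=1,2,
\]
so $b_{j,1}=b_{j,2}=0$. Formula \eqref{rep} at $z=0$ and \eqref{ints} give
$b_{j,0}=2b_{j,0}$. Hence $\zeta_j=0$. Finally, the triangle inequality implies
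\[
\Big|\log\frac{|z-y|}{1+|z|}\Big|\le\log(2+|y|)+\log^+\frac1{|z-y|},
\]
and so, by \eqref{rep} and \eqref{limit},
\[
\sup_{\Omega_j}|\xi_n|\le C\int_{\R^2}\log(2+|y|)\,|g_{n,j}(y)|\dd y
+C\|g_{n,j}\|_{L^\infty(\R^2)}+o(1)\to0.
\]
Thus $\xi_n\to0$ uniformly in $\Omega$, although $\|\xi_n\|_{L^\infty(\Omega)}=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
\emph{Step 1: an identity for $\mu_n$ and $\mu_\infty$.}
Fix $\chi_j\in C_c^\infty(B_{3r}(q_j))$ with $\chi_j=1$ on $B_{2r}(q_j)$. For
$\bt\in\R^m$ and $\ba\in(\R^2)^m$ consider the vector field
\[
X(x)=\sum_{j=1}^m\chi_j(x)\big(a_j+t_j(x-q_j)\big)
\]
and the symmetric kernel
\begin{align*}
K(x,y)&=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y)\\
&=-\frac{(X(x)-X(y))\cdot(x-y)}{2\pi|x-y|^2}
+X(x)\cdot\nabla_xR(x,y)+X(y)\cdot\nabla_yR(x,y).
\end{align*}
The first term of the last line is bounded, and it equals the constant $-t_j/2\pi$ when
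$x,y\in B_{2r}(q_j)$. We give it this value also for $x=y\in B_{2r}(q_j)$; the rest of the
diagonal is a null set for all product measures below. Since $X$ has compact support in
$\Omega$, it follows that
\begin{equation}\label{Kbound}
\sup_{\Omega\times\Omega}|K|
+\max_{1\le j\le m}\,\sup_{y\in\Omega}\|K(\cdot,y)\|_{C^2(\overline\Omega_j)}
\le C|(\bt,\ba)|,
\end{equation}
and that $K(q_j,y)$ and $\nabla_xK(q_j,y)$ are continuous in $y$. For a measure $\mu$ put
\[
P(\mu)=\int_\Omega(\dv X+X\cdot\nabla\log h)\dd\mu
+\frac12\iint_{\Omega\times\Omega}K(x,y)\dd\mu(x)\dd\mu(y).
\]
On the support of $X$ we have $\nabla\mu_n=\mu_n\nabla(\log h+w_n)$ and
$\nabla w_n=\int\nabla_xG(\cdot,y)\mu_n(y)\dd y$. Symmetrizing in $x$ and $y$, we find
\[
P(\mu_n)=\int_\Omega\dv(\mu_nX)\dd x=0.
\]
The limit measure satisfies the same identity, by \eqref{crit}:
\[
P(\mu_\infty)=\sum_{j=1}^m\Big(16\pi t_j-\frac{(8\pi)^2}{4\pi}\,t_j
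+8\pi\,a_j\cdot\nabla(\log h+G_j^*)(q_j)\Big)=0.
\]
As $K$ is symmetric, the equation $P(\mu_n)-P(\mu_n')=0$ can be written as
\begin{equation}\label{orth}
\int_\Omega\Phi_n\dd\nu_n=0,\qquad
\Phi_n=\dv X+X\cdot\nabla\log h+\frac12\int_\Omega K(\cdot,y)\dd(\mu_n+\mu_n')(y).
\end{equation}

\smallskip
\emph{Step 2: the values and gradients of $\Phi_n$ on $Q$ can be prescribed.}
Define linear maps of $\R^{3m}$ by
\[
T_n(\bt,\ba)=\big(\Phi_n(q_j),\nabla\Phi_n(q_j)\big)_{1\le j\le m}.
\]
By \eqref{weak} and Remark 1.1, $T_n$ converges to the map $T$ defined in the same way from
\[
\Phi=\dv X+X\cdot\nabla\log h+8\pi\sum_{k=1}^mK(\cdot,q_k).
\]
We claim that $T$ is invertible. For $\by=(y_1,\dots,y_m)$ near $\bq$ let
\[
F_j(x,\by)=\log h(x)+8\pi R(x,y_j)+8\pi\sum_{k\ne j}G(x,y_k),
\]
so that $(\nabla_xF_j)(y_j,\by)=\nabla_{y_j}f_m(\by)$. In $\Omega_j$ we have $\dv X=2t_j$,
while the constant part of $8\pi K(\cdot,q_j)$ is $-4t_j$. Therefore, in $\Omega_j$,
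\[
\Phi(x)=-2t_j+\big(a_j+t_j(x-q_j)\big)\cdot\nabla_xF_j(x,\bq)
+\sum_{k=1}^ma_k\cdot\nabla_{y_k}F_j(x,\bq).
\]
Since $(\nabla_xF_j)(q_j,\bq)=0$, the chain rule gives
\[
\nabla\Phi(q_j)=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}(\nabla_xF_j)(q_j+sa_j,\bq+s\ba)
=\big(D^2f_m(\bq)\,\ba\big)_j.
\]
So if $T(\bt,\ba)=0$, then $\ba=0$, and then $0=\Phi(q_j)=-2t_j$ for each $j$. This proves
the claim. Consequently $T_n$ is invertible and $\|T_n^{-1}\|\le C$ for large $n$.

\smallskip
\emph{Step 3: conclusion.}
Let $\psi$ be $\one_{\Omega_j}$ or a component of $(x-q_j)\one_{\Omega_j}$. By Step 2 we can
choose $(\bt,\ba)$, depending on $n$ but bounded, so that $\Phi_n-\psi$ and its gradient
vanish on $Q$. By \eqref{Kbound}, $\Phi_n-\psi$ is uniformly bounded in $\Omega$ and in
$C^2(\overline\Omega_k)$ for $1\le k\le m$. Taylor's formula then gives
$|\Phi_n-\psi|\le C\dist(\cdot,Q)^2$ in all of $\Omega$, and \eqref{orth} yields
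\[
\Big|\int_\Omega\psi\dd\nu_n\Big|=\Big|\int_\Omega(\psi-\Phi_n)\dd\nu_n\Big|
\le C\,M(\nu_n).\qedhere
\]
\end{proof}

\noindent{\bf Remark 3.1.} \emph{The argument also proves Theorem \ref{thmA}. Suppose that
$\Delta\xi_n+\mu_n\xi_n=0$, with $\xi_n=0$ on $\partial\Omega$ and
$\|\xi_n\|_{L^\infty(\Omega)}=1$, and let $\nu_n=\mu_n\xi_n$. The identity
$\int_\Omega\dv(\nu_nX)=0$ is \eqref{orth} for this $\nu_n$, with $\mu_n'=\mu_n$ in the
definition of $\Phi_n$. By Steps 2 and 3, $\nu_n$ satisfies the inequality of Lemma
\ref{key}. The proof of Theorem \ref{main}, with $c_n=\mu_n$, then gives a contradiction.}

\section{Appendix}
We justify Remark 1.1 when \eqref{weak} is assumed only against $C_c(\Omega)$. The argument
is the classical one of de Figueiredo, Lions and Nussbaum \cite{FLN}; see also \cite{MW}. It
suffices to show that each $x_0\in\partial\Omega$ has a neighbourhood in which the mass of
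$\mu_n$ tends to $0$.

Take a small closed disc that meets $\overline\Omega$ only at $x_0$. Choose coordinates in
which this disc is $\overline{B_\kappa(0)}$ and $x_0=(\kappa,0)$. The inversion
$y^*=\kappa^2y/|y|^2$ maps $\Omega$ onto a smooth domain $\Omega^*\subset B_\kappa(0)$ that
touches the circle only at $x_0$. The function $v_n(y)=w_n(y^*)$ is positive in $\Omega^*$,
vanishes on $\partial\Omega^*$, and solves
\[
-\Delta v_n=\e_n^2He^{v_n},\qquad H(y)=\kappa^4|y|^{-4}h(y^*).
\]
For small $\kappa$ we have $\partial_1\log H(x_0)=-4/\kappa-\partial_1\log h(x_0)<0$.

Let $\Sigma_t=\Omega^*\cap\{y_1>t\}$ and $y^t=(2t-y_1,y_2)$. Near $x_0$ the domain
$\Omega^*$ has the form $\{y_1<\gamma(y_2)\}$. Hence there is $\tau>0$, independent of $n$,
with the following property. For $\kappa-2\tau\le t<\kappa$, the cap $\Sigma_t$ and its
image under $y\mapsto y^t$ lie in a part of $\Omega^*$ that is away from $Q^*$ and in which
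$H$ is smooth, positive and decreasing in $y_1$.

For these $t$, the function $u(y)=v_n(y^t)-v_n(y)$ satisfies $\Delta u+cu\le0$ in
$\Sigma_t$, with $c$ bounded for each fixed $n$. It vanishes on $\{y_1=t\}$ and is positive
on the rest of $\partial\Sigma_t$. The method of moving planes \cite{BN} gives $u\ge0$ in
$\Sigma_t$ for all these $t$: this holds for $t$ near $\kappa$ by the maximum principle in
sets of small measure, and the same principle, together with the strong maximum principle,
allows $t$ to be decreased.

Take $t=\kappa-2\tau$. The reflection $E$ of $\overline{\Sigma_{\kappa-\tau}}$ is a compact
subset of $\Omega^*\setminus Q^*$, and therefore
\[
\int_{(\Sigma_{\kappa-\tau})^*}\mu_n=\int_{\Sigma_{\kappa-\tau}}\e_n^2He^{v_n}
\le\int_E\e_n^2He^{v_n}=\int_{E^*}\mu_n\to0.
\]
The set $(\Sigma_{\kappa-\tau})^*$ contains all points of $\Omega$ close to $x_0$, as
required.

\begin{thebibliography}{99}

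\bibitem{BP} S. Baraket, F. Pacard, \emph{Construction of singular limits for a semilinear
elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations 6 (1998), 1--38.

\bibitem{BCLT} D. Bartolucci, C.-C. Chen, C.-S. Lin, G. Tarantello, \emph{Profile of blow-up
solutions to mean field equations with singular data}, Comm. Partial Differential Equations
29 (2004), 1241--1265.

\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Local uniqueness of
$m$-bubbling sequences for the Gel'fand equation}, Comm. Partial Differential Equations 44
(2019), 447--466; arXiv:1804.03376.

\bibitem{BJLY2} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Uniqueness of bubbling
solutions of mean field equations}, J. Math. Pures Appl. 123 (2019), 78--126.

\bibitem{BYZ} D. Bartolucci, W. Yang, L. Zhang, \emph{Asymptotic analysis and uniqueness of
blowup solutions of non-quantized singular mean field equations}, arXiv:2401.12057.

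\bibitem{BGP} L. Battaglia, M. Grossi, A. Pistoia, \emph{Non-uniqueness of blowing-up
solutions to the Gelfand problem}, arXiv:1902.03484.

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the
sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions
of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991),
1223--1253.

\bibitem{CLin} C.-C. Chen, C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles
in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002), 728--771.

\bibitem{CLi} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic
equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and
existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61
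(1982), 41--63.

\bibitem{GG} F. Gladiali, M. Grossi, \emph{Some results for the Gelfand's problem}, Comm.
Partial Differential Equations 29 (2004), 1335--1364.

\bibitem{GOS} M. Grossi, H. Ohtsuka, T. Suzuki, \emph{Asymptotic non-degeneracy of the
multiple blow-up solutions to the Gel'fand problem in two space dimensions}, Adv.
Differential Equations 16 (2011), 145--164.

\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm.
Math. Phys. 200 (1999), 421--444.

\bibitem{LY} C.-S. Lin, S. Yan, \emph{On the mean field type bubbling solutions for
Chern--Simons--Higgs equation}, Adv. Math. 338 (2018), 1141--1188.

\bibitem{MW} L. Ma, J. Wei, \emph{Convergence for a Liouville equation}, Comment. Math.
Helv. 76 (2001), 506--514.

\bibitem{NS} K. Nagasaki, T. Suzuki, \emph{Asymptotic analysis for two-dimensional elliptic
eigenvalue problems with exponentially dominated nonlinearities}, Asymptotic Anal. 3 (1990),
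173--188.

\bibitem{OSa} H. Ohtsuka, T. Sato, \emph{Refinement of asymptotic behavior of the
eigenvalues for the linearized Liouville--Gel'fand problem}, arXiv:2308.04157.

\bibitem{OSS} H. Ohtsuka, T. Sato, T. Suzuki, \emph{Asymptotic non-degeneracy of multiple
blowup solutions to the Liouville--Gel'fand problem with an inhomogeneous coefficient}, J.
Math. Anal. Appl. 398 (2013), 692--706.

\bibitem{OS} H. Ohtsuka, T. Suzuki, \emph{Palais--Smale sequence relative to the
Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations 17 (2003), 235--255.

\bibitem{Sch} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations
and concentration-cancellation}, Comm. Partial Differential Equations 20 (1995), 1077--1104.

\bibitem{SS} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system
of mathematical biology}, Adv. Differential Equations 6 (2001), 21--50.

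\bibitem{WZ} L. Wu, W. Zou, \emph{A simple proof of the uniqueness of blow-up solutions of
mean field equations}, arXiv:2601.14306.

\end{thebibliography}
\end{document}
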